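\documentclass[12pt]{amsart}
\usepackage[textwidth=420pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\kk{\mathsf k}
\newcommand\cO{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cT{\mathcal T}
\newcommand\ft{\mathfrak t}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\FF{\mathbb F}
\newcommand\II{\mathbb I^{\scriptscriptstyle\bullet}}
\newcommand\sfZ{\mathsf Z}
\newcommand\bn{\mathbf n}
\newcommand\vir{\mathrm{vir}}
\newcommand\ver{\mathrm{ver}}
\newcommand\RHom{R\mathcal Hom}
\newcommand\To{\longrightarrow}
\DeclareMathOperator\Ob{Ob}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\td{td}
\DeclareMathOperator\rk{rk}
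\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Spec{Spec}

\begin{document}
\title[Vertical stable pairs by adjunction]
{Vertical stable pairs on local surfaces:\\ the product formula by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kool and Thomas found a product formula for the vertical contribution to the
descendent stable pair invariants of $K_S$, when the surface $S$ has a smooth
connected canonical curve $C$. We give a short proof.

The whole integrand is an Euler class of the tangent bundle of $C^{[n]}$ times
a power series in one cohomology class. By adjunction for
$C^{[n-1]}\subset C^{[n]}$, inserting that class multiplies the generating
series by $(-q)^d$. The formula then follows from the Euler characteristics of
the $C^{[n]}$ and the binomial theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth complex projective surface $S$ and a holomorphic 2-form $\theta$
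whose divisor $C$ is a smooth connected curve, of genus $h$. Put
$$
\kk:=c_1(K_S),\qquad \kappa:=\kk^2=h-1 .
$$
The torus $T=\CC^*$ scales the fibres of
$\pi\colon X=\mathrm{Tot}(K_S)\to S$. We write $\ft$ for its standard
character and $t=c_1(\ft)$.

For $d\ge1$ let $P=P_\chi(X,d\kk)$ be the space of stable pairs $(F,s)$ with
$[F]=d\kk$ and $\chi(F)=\chi$, and let $\II=\{\cO\to\FF\}$ be the universal
pair on $P\times X$. There is a $T$-equivariant symmetric obstruction theory on
$P$ \cite{PT,HT}, with virtual tangent bundle
$$
\cT^\vir=\RHom_{\pi_P}(\II,\II)_0[1].
$$
On the compact fixed locus $P^T$, its fixed part defines a virtual cycle and
its moving part is the virtual normal bundle $N^\vir$ \cite{GP}. A class
$D\in H_2(S,\QQ)$, with Poincar\'e dual $[D]$, has descendents
$$
\tau_\alpha(D):=\pi_{P*}\big([D]\cdot\ch^T_{\alpha+2}(\FF)\big),
\qquad\alpha\ge0,
$$
and the descendent invariants of $X$ are the coefficients of
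\begin{equation}\label{series}
\sum_\chi q^\chi\int_{[P^T]^\vir}
\frac{\tau_{\alpha_1}(D_1)\cdots\tau_{\alpha_m}(D_m)}{e(N^\vir)}
\ \in\ \QQ[t,t^{-1}](\!(q)\!).
\end{equation}

Let $y$ be the tautological section of $\pi^*K_S$. Each partition
$\lambda=(\lambda_0,\ldots,\lambda_{l-1})$ of $d$ determines a thickening
$\lambda C\subset X$, with ideal
$(y^{\lambda_0},\theta y^{\lambda_1},\ldots,
\theta^{l-1}y^{\lambda_{l-1}},\theta^l)$.
Kool and Thomas \cite{KT} write $[P^T]^\vir$ as a sum of cycles on the loci
$P^T_{\lambda C}$ of pairs with scheme-theoretic support $\lambda C$; see also
Remark \ref{strict}. The part of \eqref{series} coming from $\lambda=(d)$ is
the \emph{vertical contribution}
$$
\sfZ^P_{d\kk}\big(X,\tau_{\alpha_1}(D_1)\cdots\tau_{\alpha_m}(D_m)\big)_\ver .
$$
Our purpose is to reprove their main theorem, which evaluates it.

\begin{theorem}[{\cite[Theorem 1.4]{KT}}]\label{main}
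Write $Q=-q$ and $|\alpha|=\sum_j\alpha_j$. Then
\begin{multline*}
\sfZ^P_{d\kk}(X)_\ver\ =\ (-1)^{\chi(\cO_S)}
\bigg(\frac{(-1)^d}{d^{\,d-1}}\bigg)^{\!h-1}
\big(Q^{\frac d2}-Q^{-\frac d2}\big)^{2h-2}\\
\times\prod_{i=1}^{d-1}
\Big((d-i)Q^{\frac d2}-dQ^{\frac d2-i}+iQ^{-\frac d2}\Big)^{h-1},
\end{multline*}
and inserting $\tau_{\alpha_1}(D_1)\cdots\tau_{\alpha_m}(D_m)$ multiplies this
series by
$$
(dt)^{|\alpha|}\prod_{j=1}^m\frac{(d\kk\cdot D_j)}{(\alpha_j+1)!}\
\frac{Q^{\frac d2(\alpha_j+1)}-Q^{-\frac d2(\alpha_j+1)}}
{\big(Q^{\frac d2}-Q^{-\frac d2}\big)^{\alpha_j+1}}\,.
$$
\end{theorem}

In \cite{KT} the coefficients are found one at a time, as integrals over the
symmetric products $C^{[n]}$. For $n>2h-2$ this uses the Abel--Jacobi map,
Riemann--Roch for the Poincar\'e bundle, Poincar\'e's formula for the theta
divisor and the Chu--Vandermonde identity. Small $n$ needs a further argument.
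The outcome is a sum over $2d$ indices, which collapses only at the last step.
The authors remark that there ought to be a way of working with the generating
series throughout.

Here is such a way. Let $\omega$ be the class of the divisor
$C^{[n-1]}\subset C^{[n]}$ and put $u=\omega/(\omega-dt)$. Adjunction shows in a
few lines (Lemma \ref{key}) that
\begin{equation}\label{slogan}
\sum_{n\ge0}z^n\int_{C^{[n]}}e\big(\cT_{C^{[n]}}\otimes\ft^{-d}\big)\,f(u)
\ =\ (1-z)^{2h-2}f(z)
\end{equation}
for every power series $f$. If we express everything through the tangent bundle
of $C^{[n]}$, instead of through the Jacobian, then $1/e(N^\vir)$ telescopes to
an integrand of exactly this form. So no individual coefficient has to be
computed, and none of the tools in the previous paragraph is needed.

This also accounts for the shape of Theorem \ref{main}. The factor with
exponent $2h-2$ is the series of Euler characteristics of the $C^{[n]}$. The
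other $d-1$ factors are binomial series, one for each further layer of the
thickening. Descendents act multiplicatively because they are functions of $u$,
and \eqref{slogan} just sets $u=Q^d$.

\medskip\noindent\textbf{Relations to earlier work.}
The geometric reduction to $C^{[n]}$ follows the strategy of \cite{KT}. The
weight decomposition, the translation cosection, the choice of a general
canonical curve and the statement of Proposition \ref{cycle} are all from
there. We prove what we need of this, with two shortcuts. The vertical part of
$P^T$ is split off before any cosection is chosen, so other partitions play no
role. And the cosection is read off from the symmetry of the obstruction
theory, which avoids Atiyah classes and base change for Ext sheaves. The new
part is Sections \ref{symsec}--\ref{finalsec}, which replace
\cite[Sections 6--12]{KT}.

Turning Chern numbers into Euler characteristics of divisors by adjunction is
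classical \cite{Hir}, and is used for curve counting in \cite{KST}. Macdonald's
formula \cite{Mac} already gives the contribution of an isolated reduced smooth
curve in \cite{PT}. Splitting $\cT^\vir$ into two Serre dual halves is a device
from \cite{MNOP}. Oprea and Pandharipande \cite{OP} sum related series of
integrals over $C^{[n]}$ by universality, reduction to $\PP^1$ and Lagrange
inversion, none of which is required for \eqref{slogan}. For local curves with
their two-dimensional torus, Monavari \cite{Mon} and Schimpf \cite{Sch} treat
all partitions by means of double nested Hilbert schemes. Our substitution
$u=Q^d$ is an elementary counterpart of Schimpf's evaluation of descendents at
Bethe roots.

Besides the foundations quoted above and textbook material, the proof uses
cosection localisation \cite{KL} and Macdonald's formula. Both are stated where
they are applied. Like \cite{KT} it also needs a smoothness result of Chang and
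Kiem \cite{CK}. They state it for minimal surfaces of general type, so we
include a proof for all $S$ in Appendix \ref{app}.

\medskip\noindent\textbf{Plan.}
Sections \ref{versec} and \ref{cosecsec} localise the vertical contribution to
products of symmetric powers of $C$. Section \ref{symsec} proves
\eqref{slogan}. We apply it in Section \ref{cyclesec} to find the virtual cycle
and, after computing the integrand in Section \ref{intsec}, once more in
Section \ref{finalsec} to obtain Theorem \ref{main}.

\medskip\noindent\textbf{Notation.}
Pullbacks along projections are omitted. In K-theory, tensor product is written
as multiplication, integers stand for trivial classes, pushforwards and duals
are derived, and $(\ \cdot\ )^f$ is the part of weight zero. We define
$\binom\kappa n$ by $(1+z)^\kappa=\sum_n\binom\kappa nz^n$, so the case
$\kappa=-1$ is included.

\section{The vertical component}\label{versec}

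Let $(F,s)$ be the family of pairs given by a map $B\to P^T$. Decompose it into
weight spaces,
$$
\pi_*F\ =\ \bigoplus_iG_i\otimes K_S^{-i}\otimes\ft^{-i}.
$$
The $G_i$ are $B$-flat sheaves on $B\times S$ whose fibres are zero or pure of
dimension one. As $\pi$ is affine, the pair is equivalent to the $G_i$ together
with the maps $s\colon\cO\to G_0$ and $y\colon G_{i-1}\to G_i$.

By flatness, the curve class of each $G_i$ is locally constant. So
$$
M\ :=\ \big\{[G_0]=\cdots=[G_{d-1}]=\kk\big\}\ \subset\ P^T
$$
is open and closed. A pair with support $\lambda C$ agrees with
$\cO_{\lambda C}$ off a finite set, so it has
$[G_i]=\#\{j:\lambda_j>i\}\,\kk$ for $i\ge0$. Hence $M$ contains $P^T_{(d)C}$
and meets no other $P^T_{\lambda C}$. It follows that \emph{the vertical
contribution is \eqref{series} with $[P^T]^\vir$ replaced by $[M]^\vir$.}

In particular it does not depend on $C$, and we may take $C$ to be general in
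$|K_S|$. Let $H$ be the Hilbert scheme of curves of class $\kk$ on $S$. By
Proposition \ref{smooth} we can assume from now on that
\begin{equation}\label{general}
H\text{ is smooth at }C,\text{ of dimension }\nu\equiv\chi(\cO_S)\pmod 2 .
\end{equation}

On $M$ the $G_i$ with $i\notin[0,d-1]$ have total class zero, so they vanish. A
$B$-point of $M$ is therefore a chain
\begin{equation}\label{chain}
\cO_{B\times S}\To G_0\To G_1\To\cdots\To G_{d-1}
\end{equation}
of flat families of pure sheaves of class $\kk$. Stability says that on each
fibre every arrow has finite cokernel. The kernel of $G_{i-1}\to G_i$ on a
fibre then has class zero, so it vanishes by purity. By flatness, the maps
$G_{i-1}\to G_i$ are themselves injective.

Let $U\subset H$ be the open set of smooth connected curves, $\cC\to U$ the
universal curve and $\cC^{[n]}\to U$ its relative Hilbert scheme of $n$ points.
Let $M^\circ\subset M$ be the set of points at which $G_0$ is a line bundle on
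a curve in $U$.

\begin{lemma}\label{divisors}
The subset $M^\circ$ is open, and as a scheme
$$
M^\circ\ \cong\ \bigsqcup_\bn\,
\cC^{[n_0]}\times_U\cdots\times_U\cC^{[n_{d-1}]},
$$
the union being over all $\bn=(n_0,\ldots,n_{d-1})$ with $n_i\ge0$ and
\begin{equation}\label{chi}
\chi\ =\ \sum_{i=0}^{d-1}(d-i)n_i-\tfrac12d(d+1)\kappa .
\end{equation}
Divisors $(\Delta_0,\ldots,\Delta_{d-1})$ correspond to the chain
$G_i=\cO_\cC(\Delta_0+\cdots+\Delta_i)$.
\end{lemma}

\begin{proof}
At a point of $M^\circ$, each $G_i$ is pure and generically isomorphic to
$G_0$, so it is a line bundle on the same curve. By Nakayama's lemma $G_i$ is
locally cyclic over a neighbourhood $B\subset M$ of the point. Thus it is a
line bundle on a $B$-flat subscheme $\cC_i\subset B\times S$. After shrinking
$B$, all fibres of the $\cC_i$ are smooth connected curves, so $M^\circ$ is
open. Injectivity of $G_{i-1}\to G_i$ gives $\cC_{i-1}\subset\cC_i$. These are
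flat families with the same fibres, so they are equal.

A family in $M^\circ$ is therefore a family of curves in $U$ carrying a chain
of line bundles $\cO\to G_0\to\cdots\to G_{d-1}$ whose maps are nonzero on
every fibre. Such a chain is equivalent to the $d$ relative effective divisors
$\Delta_i$ on which its maps vanish. Summing
$\chi(G_i\otimes K_S^{-i})=n_0+\cdots+n_i-(i+1)\kappa$ over $i$ gives
\eqref{chi}.
\end{proof}

So $M^\circ\to U$ is a smooth morphism. Its fibre over $C$ is
$$
Z\ =\ \bigsqcup_\bn Z_\bn,\qquad
Z_\bn:=C^{[n_0]}\times\cdots\times C^{[n_{d-1}]}.
$$
By \eqref{general}, $M$ is smooth along $Z$, and the normal bundle of $Z$ is
trivial of rank $\nu$.

\section{Cosection localisation}\label{cosecsec}

Since $K_X\cong\cO_X\otimes\ft^{-1}$, the symmetry of the obstruction theory
identifies the obstruction sheaf of $P$ with $\Omega_P\otimes\ft$. The
translations $y\mapsto y+\epsilon\theta$ act on $X$, and so on $P$. They
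generate a vector field of weight one on $P$, that is, an equivariant map
$$
V\colon\ \Omega_P\otimes\ft\To\cO_P .
$$
Over $M$ it kills the summands of nonzero weight. What remains is a cosection
$$
\sigma\colon\ \Ob_M=\big(\Omega_P|_M\otimes\ft\big)^f\To\cO_M
$$
with the same zero scheme as $V|_M$.

\begin{lemma}\label{zeros}
The zero scheme of $\sigma$ is $Z$.
\end{lemma}

\begin{proof}
A map $B\to M$ factors through the zero scheme of $V$ exactly when its family
$(F,s)$, pulled back to $B\times\Spec\CC[\epsilon]/(\epsilon^2)$, is invariant
under $y\mapsto y+\epsilon\theta$. This holds for families in $Z$, because they
live on $\pi^{-1}(C)$, where the translation is the identity.

Conversely, take an invariant family. It is annihilated by $y^d$, hence also by
$(y+\epsilon\theta)^d=y^d+\epsilon\,d\,\theta y^{d-1}$. So
$\theta y^{d-1}F=0$. Since $y^{d-1}\colon G_0\to G_{d-1}$ is injective, we get
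$\theta G_0=0$. The fibres of $G_0$ are then torsion free of rank one on $C$,
so $B$ maps to $M^\circ$. The resulting flat family of curves lies in
$B\times C$ and has the same fibres, so it equals $B\times C$.
\end{proof}

We use the following from Kiem and Li \cite[Theorem 1.1 and Section 2]{KL}.
Given a cosection $\sigma$ with zero scheme $Z$, the virtual cycle is the
pushforward of a class in $A_*(Z)$ which depends only on a neighbourhood of
$Z$. Suppose this neighbourhood is smooth, so that $\Ob_M$ is a bundle there,
of rank $r$ say, and that $Z$ has positive codimension. Let $\rho\colon E\to Z$
be the exceptional divisor of the blow up along $Z$. Then the class is
\begin{equation}\label{KLclass}
-\rho_*\big(c_{r-1}(\mathcal K)\cap[E]\big),\qquad
\mathcal K:=\ker\big(\sigma\colon\rho^*\Ob_M\to\cO_E(-E)\big).
\end{equation}

For a K-theory class, let $c_{\mathrm{top}}$ be the Chern class whose degree is
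the rank.

\begin{proposition}\label{localised}
The cycle $[M]^\vir$ is the pushforward of
$$
(-1)^{\chi(\cO_S)}\sum_\bn
c_{\mathrm{top}}\big(\cT_{Z_\bn}-(\cT^\vir)^f\big)\cap[Z_\bn].
$$
\end{proposition}

\begin{proof}
Work on one $Z_\bn$. If $\nu>0$ then $E=Z_\bn\times\PP^{\nu-1}$ and
$c(\mathcal K)=c(\Ob_M)/(1+\xi)$, where $\xi$ is the hyperplane class. The map
$\rho_*$ takes the coefficient of $\xi^{\nu-1}$, so \eqref{KLclass} equals
$(-1)^\nu c_{r-\nu}(\Ob_M)\cap[Z_\bn]$. If $\nu=0$ then $Z_\bn$ is a smooth
connected component of $M$, and the same expression is its virtual cycle. In
both cases we conclude by \eqref{general} and the K-theory identity
$\Ob_M=\cT_M-(\cT^\vir)^f=\nu+\cT_{Z_\bn}-(\cT^\vir)^f$ on $Z_\bn$.
\end{proof}

\begin{remark}\label{strict}
The field $V$ gives a cosection on all of $P^T$, and this is how \cite{KT}
obtain the decomposition recalled in the Introduction. The support of a fixed
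pair has ideal $\sum_i\cO(-A_i)\,y^i$, for effective divisors
$A_0\ge A_1\ge\cdots$ which are eventually zero. At a zero of $V$ this ideal is
preserved by $\theta\,\partial/\partial y$, so each $A_{i-1}-A_i$ is $0$ or
$C$. Thus the support is $\lambda C$, where $\lambda$ has distinct parts.
\end{remark}

\section{Integrals over symmetric products}\label{symsec}

Fix a point $o\in C$. For any smooth projective $Y$, write
$p\colon Y\times C\to Y$ for the projection and $G_o$ for the restriction of a
K-theory class $G$ to $Y\times\{o\}$. Only rational characteristic classes
matter from here on, so \emph{we identify K-theory classes which have the same
Chern character in each weight}. With this convention,
\begin{equation}\label{twist}
p_*(G\otimes\Lambda)\ =\ p_*G+(\deg\Lambda)\,G_o
\end{equation}
for every line bundle $\Lambda$ on $C$. Indeed, twisting by one point of $C$
adds to $p_*G$ the restriction of $G$ to that point, and the Chern character of
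this restriction is independent of the point.

Let $\Delta\subset C^{[n]}\times C$ be the universal divisor, and set
$$
x:=\cO(\Delta)_o,\qquad\omega:=c_1(x).
$$
The tangent bundle of $C^{[n]}$ is $\cT=p_*\cO_\Delta(\Delta)$. Since
$\chi(\cO_C)=-\kappa$, this gives
\begin{equation}\label{tangent}
p_*\cO(\Delta)\ =\ \cT-\kappa .
\end{equation}
For an invertible scalar $w$ put $e_w(\cT):=\sum_jc_j(\cT)w^{n-j}$. We will
need $w=1$, which gives the total Chern class, and $w=-dt$, which gives
$e(\cT\ft^{-d})$.

\begin{lemma}\label{key}
Let $u=\omega/(\omega+w)$. For every power series $f$,
$$
\sum_{n\ge0}z^n\int_{C^{[n]}}e_w(\cT)\,f(u)\ =\ (1-z)^{2\kappa}f(z).
$$
\end{lemma}

\begin{proof}
The canonical section of $x$ cuts out the divisors containing $o$. For $n\ge1$
these form the smooth hypersurface $C^{[n-1]}+o\subset C^{[n]}$. So this
hypersurface has class $\omega$ and normal bundle $x$. Moreover $x$ restricts
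to the bundle $x$ of $C^{[n-1]}$, because
$\cO(\Delta+o)_o\cong\cO(\Delta)_o$. By adjunction $e_w(\cT)/(\omega+w)$
restricts to the class $e_w(\cT)$ of $C^{[n-1]}$. Hence for $k\ge1$,
$$
\int_{C^{[n]}}e_w(\cT)\,u^k
\ =\ \int_{C^{[n]}}\omega\cdot\frac{e_w(\cT)}{\omega+w}\,u^{k-1}
\ =\ \int_{C^{[n-1]}}e_w(\cT)\,u^{k-1}.
$$
For $n=0$ the left side is zero. So multiplying $f$ by $u$ multiplies the
series by $z$, and it suffices to take $f=1$. That case is Gauss--Bonnet
together with Macdonald's formula \cite{Mac} for the topological Euler
characteristics,
\[
\sum_{n\ge0}\chi_{\mathrm{top}}\big(C^{[n]}\big)z^n\ =\ (1-z)^{2h-2}.\qedhere
\]
\end{proof}

For example, when $w=1$ we have $1+\omega=(1-u)^{-1}$. Taking
$f(u)=(1-u)^{-\kappa}$ makes the right side $(1-z)^\kappa$, so
\begin{equation}\label{binomial}
\int_{C^{[n]}}c(\cT)(1+\omega)^\kappa\ =\ (-1)^n\binom\kappa n .
\end{equation}

\section{The virtual cycle}\label{cyclesec}

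On $Z_\bn$, let $\Delta_i,\cT_i,x_i,\omega_i$ be the objects of Section
\ref{symsec} for the factor $C^{[n_i]}$. Put $L:=K_S|_C$, of degree $\kappa$.
The inclusion $\iota\colon C\hookrightarrow X$ has normal bundle
$L\oplus L\ft$. By Lemma \ref{divisors}, the universal sheaf over $Z_\bn$ has
K-theory class
$$
\FF=\iota_*\cE,\qquad
\cE:=\sum_{i=0}^{d-1}\cO(\Delta_0+\cdots+\Delta_i)\,L^{-i}\,\ft^{-i}.
$$
Expanding $\II=\cO-\FF$ and applying Serre duality,
$$
\cT^\vir\ =\ p_*\cE-(p_*\cE)^\vee\ft-\RHom_{\pi_P}(\FF,\FF).
$$
By the Koszul resolution,
$\RHom_{\pi_P}(\FF,\FF)=p_*\big(\cE^\vee\cE\,(1-L\ft)(1-L)\big)$. By
\eqref{twist}, the factor $1-L$ turns $p_*$ into $-\kappa$ times restriction to
$o$. Therefore
\begin{equation}\label{Tvir}
\cT^\vir\big|_{Z_\bn}\ =\
p_*\cE-(p_*\cE)^\vee\ft+\kappa(1-\ft)\,\cE_o^\vee\cE_o .
\end{equation}

Choose any divisors $\Delta_1,\ldots,\Delta_{d-1}$ on $C$ of degrees
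$n_1,\ldots,n_{d-1}$, and let $Y_\bn\cong C^{[n_0]}$ be the corresponding slice
of $Z_\bn$, on which only $\Delta_0$ varies.

\begin{proposition}\label{cycle}
In $H_*(M,\QQ)$,
$$
[M]^\vir\ =\ (-1)^{\chi(\cO_S)}\sum_\bn\,[Y_\bn]\,
\prod_{i=1}^{d-1}(-1)^{n_i}\binom\kappa{n_i}.
$$
\end{proposition}

\begin{proof}
We take the fixed part of \eqref{Tvir}. The first term contributes
$\cT_0-\kappa$ by \eqref{tangent}, and the second has only positive weights.
Since $\cE_o=\sum_ix_0\cdots x_i\,\ft^{-i}$, the coefficients of $\ft^0$ and
$\ft^{-1}$ in $\cE_o^\vee\cE_o$ are $d$ and $x_1+\cdots+x_{d-1}$. Thus
$$
\cT_{Z_\bn}-(\cT^\vir)^f\ =\ \sum_{i=1}^{d-1}\big(\cT_i+\kappa(x_i-1)\big).
$$
This class is pulled back from $C^{[n_1]}\times\cdots\times C^{[n_{d-1}]}$, and
its rank is the dimension of that product. So its top Chern class is $[Y_\bn]$
times the number
$\prod_{i\ge1}\int_{C^{[n_i]}}c(\cT_i)(1+\omega_i)^\kappa$. Now apply
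\eqref{binomial} and Proposition \ref{localised}.
\end{proof}

\section{The virtual normal bundle and the descendents}\label{intsec}

We restrict to $Y_\bn=C^{[n_0]}$, drop the index from $\cT_0,x_0,\omega_0$, and
set
$$
u:=\frac\omega{\omega-dt}\,.
$$
Then
\begin{equation}\label{convert}
\omega=\frac{dt\,u}{u-1}\,,\qquad\omega-dt=\frac{dt}{u-1}\,,\qquad
\frac{\omega-it}{\omega-dt}=g_i(u):=\frac{i+(d-i)u}d\,.
\end{equation}
Note that $g_i$ is an invertible power series for $i\ge1$.

\begin{proposition}\label{normal}
On $Y_\bn$ we have
$$
\frac1{e(N^\vir)}\ =\ (-1)^{\chi+d\kappa}\,e\big(\cT\ft^{-d}\big)
\prod_{i=1}^{d-1}g_i(u)^{\kappa-n_i}.
$$
\end{proposition}

\begin{proof}
Let $a=1+\ft^{-1}+\cdots+\ft^{1-d}$. On $Y_\bn$ we have $\cE_o=xa$, so
$$
(1-\ft)\,\cE_o^\vee\cE_o\ =\ (1-\ft^d)\,a\ =\ a-a^\vee\ft .
$$
Hence \eqref{Tvir} becomes
$$
\cT^\vir=W-W^\vee\ft,\qquad W:=p_*\cE+\kappa a,\qquad\rk W=\chi+d\kappa .
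$$
The coefficient of $\ft^{-i}$ in $\cE$ is $\cO(\Delta_0)$ twisted by a line
bundle on $C$ of degree $b_i=\sum_{j=1}^i(n_j-\kappa)$. So \eqref{twist} and
\eqref{tangent} give
$$
W\ =\ \sum_{i=0}^{d-1}(\cT+b_ix)\,\ft^{-i},
$$
and $N^\vir=(W-\cT)-W^\vee\ft$ because $b_0=0$. Dualising changes an Euler
class by the sign $(-1)^{\rk}$. Therefore $1/e(N^\vir)$ is $(-1)^{\rk W}$ times
the Euler class of $W\ft^{-1}-W+\cT$. This sum telescopes:
$$
W\ft^{-1}-W+\cT\ =\
\cT\ft^{-d}+\sum_{i=1}^{d-1}(\kappa-n_i)\big(x\ft^{-i}-x\ft^{-d}\big).
$$
By \eqref{convert}, the Euler class of $x\ft^{-i}-x\ft^{-d}$ is $g_i(u)$.
\end{proof}

\begin{proposition}\label{desc}
On $Y_\bn$ we have
$$
\tau_\alpha(D)\ =\ (dt)^\alpha\,\frac{(d\kk\cdot D)}{(\alpha+1)!}\
\frac{u^{\alpha+1}-1}{(u-1)^{\alpha+1}}\,.
$$
\end{proposition}

\begin{proof}
Riemann--Roch for the embedding $\iota$ gives
$\ch^T(\FF)=\iota_*\big(\ch^T(\cE)/\td^T(L\oplus L\ft)\big)$, and
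$\iota^*[D]=(\kk\cdot D)[o]$. So $\tau_\alpha(D)$ is the part of degree
$\alpha$ in $\omega,t$ of
$$
(\kk\cdot D)\,\frac{1-e^{-t}}t\sum_{i=0}^{d-1}e^{\omega-it}
\ =\ (\kk\cdot D)\,\frac{e^\omega-e^{\omega-dt}}t\,.
$$
That part is
$(\kk\cdot D)\big(\omega^{\alpha+1}-(\omega-dt)^{\alpha+1}\big)\big/
\big((\alpha+1)!\,t\big)$. Now substitute \eqref{convert}.
\end{proof}

\section{The final formula}\label{finalsec}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{desc}, the insertion $\prod_j\tau_{\alpha_j}(D_j)$
restricts on every $Y_\bn$ to one and the same power series $\phi(u)$. Put
$$
\gamma:=(-1)^{\chi(\cO_S)+d\kappa}\,Q^{-\frac12d(d+1)\kappa}.
$$
By \eqref{chi} and Propositions \ref{cycle} and \ref{normal}, the vertical
contribution is
$$
\gamma\sum_{n_0,\ldots,n_{d-1}\ge0}Q^{dn_0}\int_{C^{[n_0]}}
e\big(\cT\ft^{-d}\big)\,\phi(u)\prod_{i=1}^{d-1}
\binom\kappa{n_i}\big({-Q^{d-i}}\big)^{n_i}g_i(u)^{\kappa-n_i}.
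$$
Each power of $Q$ occurs in finitely many terms, so we may sum in any order.
Lemma \ref{key}, with $w=-dt$ and $z=Q^d$, performs the sum over $n_0$. The sum
over each remaining $n_i$ is a binomial series. The result is
$$
\gamma\,(1-Q^d)^{2\kappa}\,\phi(Q^d)\prod_{i=1}^{d-1}
\bigg(\frac{i+(d-i)Q^d-dQ^{d-i}}d\bigg)^{\!\kappa}.
$$
Distribute the power of $Q$ in $\gamma$ by giving $Q^{-d\kappa}$ to
$(1-Q^d)^{2\kappa}$ and $Q^{-d\kappa/2}$ to each of the $d-1$ factors of the
product. Since $\kappa=h-1$, the case $\phi=1$ is the first formula of the
theorem. In general there is the extra factor $\phi(Q^d)$, which by Proposition
\ref{desc} is the second.
\end{proof}

\appendix
\section{General canonical curves}\label{app}

The following is \cite[Proposition 4.2]{CK} when $S$ is minimal of general
type. The parity argument is Chang and Kiem's, and the power series method is
that of Green and Lazarsfeld \cite{GL}, on which they rely.

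\begin{proposition}\label{smooth}
At a general point of $|K_S|$, the Hilbert scheme $H$ is smooth of dimension
congruent to $\chi(\cO_S)$ modulo $2$.
\end{proposition}

\begin{proof}
For $0\ne\theta\in H^0(K_S)$ with divisor $C$, let $\mathsf N_\theta$ be the
kernel of $\theta\colon H^1(\cO_S)\to H^1(K_S)$. By Serre duality it is the
kernel of the skew form $\int_S\theta\wedge v\wedge v'$ on $H^1(\cO_S)$, so it
has even codimension. The sequence $0\to\cO_S\to K_S\to K_S|_C\to0$ then shows
that the tangent space $H^0(K_S|_C)$ to $H$ has dimension
$$
h^0(K_S)-1+\dim\mathsf N_\theta\ \equiv\ \chi(\cO_S)\pmod2 .
$$
Over the dense open subset of $|K_S|$ where $\dim\mathsf N_\theta$ is least,
the pairs $([\theta],v)$ with $v\in\mathsf N_\theta$ form a manifold of exactly
this dimension. So it suffices to map a neighbourhood of $([\theta],0)$
holomorphically and injectively to $H$, sending $([\theta],0)$ to $C$.

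Fix a K\"ahler metric, with Green's operator $\mathsf G$. The operator
$R=\bar\partial^*\mathsf G$ anticommutes with $\partial$, and $\bar\partial R$
is the identity on $\bar\partial$-exact forms. Represent $v$ by a harmonic
$(0,1)$-form, so $\partial v=\bar\partial v=0$, and define
$$
\theta_0=\theta,\qquad\theta_{k+1}=-R(v\wedge\theta_k).
$$
We claim that each $v\wedge\theta_k$ is $\partial\bar\partial$-exact. For $k=0$
it is closed and $\bar\partial$-exact, so this is the
$\partial\bar\partial$-lemma. If the claim holds for $k$, then $\theta_{k+1}$
is $\partial$-exact and $\bar\partial\theta_{k+1}=-v\wedge\theta_k$. So
$v\wedge\theta_{k+1}$ is $\partial$-exact, and it is $\bar\partial$-closed
because $v\wedge v=0$. The $\partial\bar\partial$-lemma gives the claim for
$k+1$.

For small $v$ the geometric series $\theta_v=\sum_k\theta_k$ converges in a
H\"older $C^{1,1/2}$ norm, depends holomorphically on $(\theta,v)$, and
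satisfies $\bar\partial\theta_v+v\wedge\theta_v=0$. It is therefore a nonzero
holomorphic section of the twist of $K_S$ by the point of $\Pic^0(S)$ which $v$
determines. Send $([\theta],v)$ to its divisor. The divisor determines the line
bundle, and hence the small class $v$. It also determines $\theta_v$ up to
scale, and hence $\theta=\theta_v+R(v\wedge\theta_v)$ up to scale. So the map
is injective.
\end{proof}

\end{document}
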